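# A short proof that injective labeled oriented trees are vertex aspherical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harlander and Rosebrock proved that the 2-complex of a compressed injective labeled oriented tree is vertex aspherical. We give a short self-contained proof, based on a greedy construction of two trees and Euler's formula. The hypothesis "compressed" is not needed. An appendix adapts the argument to show that the fundamental groups of these complexes are locally indicable.

## 1. Introduction

A *labeled oriented tree* (LOT) is a finite tree $\Gamma$, with vertex set $V$, in which each edge $e$ has an initial vertex $e_+$, a terminal vertex $e_-$ and a label $\lambda(e)\in V$. It is *injective* if $\lambda$ is injective, and *compressed* if no edge is labeled by one of its own vertices. Let $K(\Gamma)$ be the 2-complex of the presentation
$$\langle\, V \mid e_+\,\lambda(e)=\lambda(e)\,e_- \text{ for each edge } e \,\rangle .$$
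Its 2-cells are squares.

Write $x^+$ and $x^-$ for the initial and terminal halves of the 1-cell $x\in V$. These half-edges are the vertices of the *link* of $K(\Gamma)$, and the corners of the squares are its edges. The square $xz=zy$ has the corners $z^+x^+$, $z^+x^-$, $z^-y^+$, $z^-y^-$. In other words, the square of $e$ has one corner for each pair of signs $\sigma,\tau$, and this corner joins
$$\lambda(e)^\sigma \quad\text{to}\quad (e_\sigma)^\tau. \tag{1}$$

A *spherical diagram* is a combinatorial map $C\to K(\Gamma)$, where $C$ is a cell decomposition of the 2-sphere. The edges of $C$ inherit orientations and labels in $V$. Going once around a vertex $v$ of $C$ gives a closed walk in the link. If this walk traverses some corner in both directions, $v$ is a *folding vertex*. The complex is *vertex aspherical* (VA) if every spherical diagram has a folding vertex. This property implies asphericity.

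**Theorem.** *If $\Gamma$ is an injective LOT, then $K(\Gamma)$ is VA.*

### Previous results

Huck and Rosebrock [HuR01] proved the stronger property of diagrammatic reducibility for compressed injective LOTs without boundary reducible sub-LOTs. Harlander and Rosebrock [HR17] proved that all injective LOTs are aspherical. In [HR21, Theorem 4.1] they simplified that proof and obtained the theorem above for compressed $\Gamma$.

Their paper [HR23] describes the links of these complexes and proves asphericity again. Their recent paper [HR25] still refers to [HR21] for VA, and I know of no simpler proof than the one given there.

### What is new

Sections 2 and 3 give a complete proof that quotes no result on LOTs and no asphericity test. It also covers LOTs that are not compressed. Two choices make it short.

* We partition $\Gamma$ into as few sub-LOTs as possible, but at least two, and we allow the quotient to be a single edge. This replaces the case analysis in [HR21].
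* We work in one connected component of the union of the squares that survive in the quotient. This removes the need to modify the diagram or the complex.

Several underlying ideas are due to others. Collapsing sub-LOTs and treating their regions as single faces comes from [HR17]. The height function is Gersten's [G87], and the sink-or-source count is Stallings' [S87]. Huck and Rosebrock combined that count with edge reversal [HuR07].

The lemma in Section 2 is the reorientation lemma of [HuR01], which [HR21] quotes without proof. We prove it as a case of Edmonds' branching theorem [E73], by a greedy argument in the spirit of Lovász [L76]. As I recall, the connection with branchings is also made in [HR23].

## 2. Two trees

A *sub-LOT* is a subtree that contains the labels of all its edges. We count single vertices as sub-LOTs. A LOT is *prime* if its only sub-LOTs are itself and its single vertices.

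For a sign function $\delta\colon V\to\{+,-\}$, let $T_\delta$ be the graph on $V$ with one edge for each edge $e$ of $\Gamma$, joining $\lambda(e)$ to $e_{\delta(\lambda(e))}$.

**Lemma.** *If $\Gamma$ is a prime injective LOT with at least two edges, then there is a sign function $\varepsilon$ such that $T_\varepsilon$ and $T_{-\varepsilon}$ are both trees.*

*Proof.* For each edge $e$, draw two *arcs* $\lambda(e)\to e_+$ and $\lambda(e)\to e_-$. Exactly one vertex $r$ is not a label, and every other vertex is the tail of exactly two arcs. We first show that
$$\text{at least two arcs leave every nonempty set } U\subseteq V\setminus\{r\}. \tag{2}$$

Otherwise the $|U|$ edges with labels in $U$ have, in total, at most one end outside $U$. Since $\Gamma$ has no cycles, $|U|-1$ of them form a tree with vertex set $U$, and the last one joins $U$ to a further vertex. This tree is a sub-LOT both with and without the last edge. By primeness the smaller sub-LOT is a vertex and the larger is $\Gamma$. So $\Gamma$ has only one edge, a contradiction.

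Now start with all arcs blue and $R=\{r\}$. We enlarge $R$ one vertex at a time, each time recoloring red one arc from the new vertex into the old set $R$. Thus every vertex of $R$ has a red path to $r$, and arcs with tail outside $R$ are blue. All paths here are directed. We maintain the condition that *every vertex has a blue path to $r$*. It holds initially by (2), because no arc leaves the set of vertices that cannot reach $r$.

Suppose $R\ne V$. Among the arcs from $V\setminus R$ to $R$, choose $a=(u\to w)$ so that the blue distance $d(w)$ from $w$ to $r$ is largest. Let $W$ be the set of vertices all of whose blue paths to $r$ use $a$. We claim that $W$ is empty, so that we may color $a$ red and add $u$ to $R$.

If $W$ is nonempty, then $u\in W$, since a blue path from $u$ to $r$ avoiding $a$ would give every vertex such a path. By (2), some arc $b=(u'\to w')$ other than $a$ leaves $W\setminus R$. This arc is blue, so $u'\in W$ forces $w'\in W$. Hence $w'\in R$, and $b$ also runs from $V\setminus R$ to $R$. But every blue path from $w'$ to $r$ uses $a$, so $d(w')>d(w)$. This contradicts the choice of $a$.

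When $R=V$, each vertex other than $r$ is the tail of one red arc and one blue arc. Each color forms a connected graph on $V$ with $|V|-1$ edges, hence a tree. Define $\varepsilon(\lambda(e))=\sigma$ if the red arc from $\lambda(e)$ goes to $e_\sigma$, and put $\varepsilon(r)=+$. The two trees are then $T_\varepsilon$ and $T_{-\varepsilon}$. ∎

## 3. Proof of the theorem

We use induction on $|V|$. If $|V|=1$, there are no squares and hence no spherical diagrams. So let $|V|\ge 2$, and let $C\to K(\Gamma)$ be a spherical diagram.

### Step 1. Blocks

Partition the vertices of $\Gamma$ into sub-LOTs, using as few as possible but at least two. Such partitions exist, because single vertices are sub-LOTs. Call the parts *blocks*, and write $[x]$ for the block containing $x$. Contract each block to a vertex, and replace each remaining label $z$ by $[z]$. This gives a LOT $\bar\Gamma$ with at least one edge.

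The LOT $\bar\Gamma$ is injective, because a block with $k$ vertices uses $k-1$ of them to label its own edges. It is also prime. Otherwise the preimage of a proper sub-LOT with at least two vertices would be a sub-LOT of $\Gamma$, and merging its blocks would give a partition with fewer parts, but still at least two.

Call a square of $C$ *inner* if it corresponds to an edge of a block, and *outer* if it corresponds to an edge of $\bar\Gamma$. The four labels on an inner square lie in one block.

If all squares of $C$ are inner, then adjacent squares belong to the same block. So $C$ maps into $K(B)$ for a single block $B$, and it has a folding vertex by induction. We may therefore assume that there is an outer square.

### Step 2. One component of the outer squares

Let $X$ be a connected component of the union of the closed outer squares of $C$. Its 1-skeleton is a connected graph, so it divides the sphere into open discs, which we call *regions*. These are the squares of $X$ and possibly some other regions, which we call *gaps*.

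An *angle* is the sector between two consecutive half-edges of $X$ at a vertex. Every outer square that touches a vertex of $X$ belongs to $X$. Hence an angle of a gap is filled by a fan of inner squares. Consecutive squares of the fan share an edge, so
$$\text{the two sides of an angle of a gap have labels in the same block.} \tag{3}$$
In particular, all labels on the boundary walk of a gap lie in one block.

The relators have exponent sum zero and the sphere is simply connected. So there is a *height* function on the vertices of $C$ that increases by $1$ along each oriented edge. Consequently the boundary walk of each gap traverses some edge forwards and some edge backwards.

### Step 3. A special vertex

From now on the graphs $T_\delta$ are formed from $\bar\Gamma$, so $\delta$ is a sign function on the blocks.

**Claim.** *There are a vertex $v$ of $X$ and a sign function $\delta$ such that $T_\delta$ is a tree and every half-edge of $X$ at $v$ maps to $x^{\delta[x]}$, where $x$ is its label.*

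Suppose first that $\bar\Gamma$ has a single edge $e$. One of its two vertices is its label; let $e_\sigma$ be the other. For the constant function $\delta=\sigma$, the graph $T_\delta$ is a tree. Take $v$ to be a lowest vertex of $X$ if $\sigma=+$, and a highest vertex of $X$ if $\sigma=-$.

Otherwise apply the Lemma to $\bar\Gamma$ to obtain $\varepsilon$. For the following count, reverse each edge of $X$ whose label $x$ has $\varepsilon[x]=-$. The boundary walk of every region still has both a forward and a backward step:

* For a gap, either all of its edges were reversed or none were.
* For a square $xz=zy$, the two opposite sides labeled $z$ are still traversed in opposite directions.

Call an angle *mixed* if one of its sides points towards the vertex and the other points away. A boundary walk switches between forward and backward steps exactly at the unmixed angles. So every region has at least two unmixed angles.

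Let $n_0,n_1,n_2$ be the numbers of vertices of $X$, edges of $X$ and regions. There are $2n_1$ angles. If every vertex had both an incoming and an outgoing half-edge, every vertex would have at least two mixed angles. This would give
$$2n_1\ge 2n_0+2n_2,$$
contrary to Euler's formula $n_0-n_1+n_2=2$.

So some vertex $v$ of $X$ is a source or a sink for the new orientation. Take $\delta=\varepsilon$ for a source and $\delta=-\varepsilon$ for a sink. This proves the Claim.

### Step 4. The special vertex folds

Consider a corner at $v$ of an outer square corresponding to $e$. By the Claim, its signs in (1) are $\sigma=\delta[\lambda(e)]$ and $\tau=\delta[e_\sigma]$. So its image in the link is a corner $c_e$ that depends only on $e$. The blocks at the two ends of $c_e$ are $[\lambda(e)]$ and $[e_\sigma]$, which are the ends of the edge of $T_\delta$ belonging to $e$.

Go once around $v$, recording the block of the label of each half-edge of $X$. Across an angle of a gap the block does not change, by (3). Across a corner that maps to $c_e$, it moves along the edge of $T_\delta$ belonging to $e$. At least one outer corner occurs, since $v\in X$.

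We obtain a closed walk of positive length in the tree $T_\delta$. Such a walk traverses some edge in both directions. Hence the walk around $v$ in $C$ traverses some corner $c_e$ in both directions, and $v$ is a folding vertex. ∎

## 4. Comparison with the earlier proof

The numbers below refer to the arXiv version of [HR21].

| Used in [HR21] | Replaced here by |
|---|---|
| Iterated quotients, complete sets of sub-LOTs, free decompositions, boundary reductions and a separate prime case (4.2, 4.8–4.10) | One minimal partition, and a highest or lowest vertex when there are two blocks |
| Relative VA and thinning expansions (Section 2, 3.1, Examples 1 and 3) | The component $X$ |
| Relative links, the relative weight test, and its transfer between reorientations through signed LOTs (3.6–3.9, 4.4, 4.6) | The count in Step 3 and the walk in Step 4 |
| The quoted reorientation lemma (4.3) | The full proof in Section 2 |

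The two problematic examples in [HR21] need no special treatment. The LOT in their Figure 1 fails the weight test; for it one can take the blocks $\{g\}$, $\{a,b,c,d,e\}$, $\{f\}$. The LOT in their Figure 3 has no complete set of sub-LOTs; for it one can take the blocks $\{x_1,x_2,x_3\}$ and $\{z,y_1,y_2,y_3\}$.

## Appendix. Local indicability

Nothing above depends on this appendix.

A group is *locally indicable* if each nontrivial finitely generated subgroup maps onto $\mathbb Z$. The paper [HR25] is motivated by the question whether injective LOT groups have this property, and proves it under an additional reducibility hypothesis. The blocks and trees above give an unconditional answer. The argument is a relative version of Wise's argument for the coloring test [W04].

**Proposition.** *If $\Gamma$ is an injective LOT, then $\pi_1K(\Gamma)$ is locally indicable.*

*Proof.* We use induction on $|V|$. For $|V|=1$ the group is $\mathbb Z$. Otherwise choose blocks as in Step 1, and suppose that some nontrivial finitely generated subgroup has finite abelianization.

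**A minimal complex.** Choose finitely many generators of the subgroup, and finitely many relations among them that already force finite abelianization. In the free group on $V$, write each relation as a product of conjugates of defining relators and their inverses. Form a wedge of subdivided circles spelling the generators and of squares on stalks spelling these conjugates. Fold edges until the 1-skeleton immerses in that of $K(\Gamma)$.

Folds are surjective on $\pi_1$, and immersions of graphs are injective on $\pi_1$ [S83]. So the fundamental group of the result is generated by the circles and satisfies the chosen relations. We therefore have a finite connected complex $Y$ with first Betti number $b_1(Y)=0$, and a combinatorial map $Y\to K(\Gamma)$ that is nontrivial on $\pi_1$.

Among all such $Y$, choose one with the least total number of edges and squares. It has three properties.

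(a) *Each vertex link of $Y$ embeds in the link of $K(\Gamma)$.* Otherwise we could fold two edges, or delete one of two squares with the same boundary path.

(b) *Each link is connected.* Otherwise, since $b_1(Y)=0$, the complex $Y$ is a wedge of two smaller complexes, and one of them could replace $Y$.

(c) *No corner is a bridge of its link.* Otherwise split the vertex in two according to the two sides of the bridge, and insert a new edge between the two vertices at that corner. This preserves the homotopy type and turns one square into a pentagon with a free edge. Collapsing the pentagon through that edge gives a smaller choice of $Y$.

If all squares of $Y$ were inner, then by (b) it would map into $K(B)$ for one block $B$, contrary to the induction hypothesis. So the union $X$ of all closed outer squares of $Y$ is nonempty.

It suffices to prove the Claim of Step 3 for this $X$. Indeed, as in Step 4, the link of $v$ then maps to the tree $T_\delta$. Inner corners go to vertices, and by (a) outer corners go to distinct edges. So every outer corner at $v$ is a bridge, contradicting (c).

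**Proof of the Claim for $Y$.** A height function exists because $b_1(Y)=0$. This settles the case where $\bar\Gamma$ has one edge, exactly as before. Otherwise take $\varepsilon$ from the Lemma. Call a half-edge of $X$ with label $x$ *red* if it maps to $x^{\varepsilon[x]}$, and *blue* otherwise. If the Claim fails, both colors occur at every vertex of $X$.

Delete the open outer squares from $Y$, and split each vertex into one vertex for each component of its remaining link. Call the result $Y^*$. By (b), only vertices of $X$ can split. Call the vertices of $Y^*$ that come from $X$ *sectors*. By (b), each sector carries a half-edge of $X$.

Suppose $X$ has $n$ vertices and $q$ squares, and $Y^*$ has $s$ sectors and $p$ components. We recover $Y$ by making $s-n$ identifications of vertices and attaching $q$ squares. Exactly $p-1$ of the identifications join components, and each of the others raises $b_1$ by one. Each square lowers $b_1$ by at most one. Since $b_1(Y)=0$,
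$$q\ge s-n-p+1. \tag{4}$$

Each component of $Y^*$ contains a sector and has all its labels in one block. At a highest sector of the component all half-edges of $X$ are terminal, and at a lowest sector all are initial. These two sectors are therefore distinct, and each carries only one color. If $s_{\rm red}$ and $s_{\rm blue}$ count the sectors carrying the respective colors, then
$$s_{\rm red}+s_{\rm blue}\le 2s-2p.$$

By (1), each outer square has exactly one corner with two red sides. At a vertex of $X$, take these corners as edges and the sectors carrying red as vertices. This gives a nonempty graph that maps to $T_\varepsilon$, injectively on edges by (a). It is therefore a forest, and has more vertices than edges.

Summing over the vertices of $X$ gives $s_{\rm red}\ge q+n$. In the same way $T_{-\varepsilon}$ gives $s_{\rm blue}\ge q+n$. Hence $q\le s-n-p$, contradicting (4). ∎
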